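\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^n}
\newcommand{\jj}{\mathbf j}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[The pair correlation at all scales]{Angles in hyperbolic lattices: The pair correlation at all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a lattice orbit in hyperbolic $n$-space, the directions of the points of norm at most $Q$ have mean spacing of order $Q^{-2}$. Their pair correlation at this scale was found by Kelmer and Kontorovich for $n=2$ and by Risager and S\"odergren in general. We show that the same formula holds at all angular scales between $Q^{-3}$ and $1$. At the mean spacing our error term has the Selberg--Lax--Phillips exponent; for $n=2$ and no small eigenvalues it is $Q^{-2/3}$ instead of $Q^{-1/26+\epsilon}$. The scale $Q^{-3}$ is a true threshold, and we compute the limit there for every lattice. For a typical base point the formula persists down to the scale $Q^{-4}$, where we obtain a limit law for the smallest angle.
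\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq2$, let $\G$ be a lattice in $G=\mathrm{SO}_0(n,1)$, and let $o\in\HH$ have trivial stabilizer in $\G$. We write $d=n-1$, $\Lambda=\G o$, $\Lambda^*=\Lambda\setminus\{o\}$ and $l_w=\dist(o,w)$. The hyperbolic lattice point problem concerns the number $N(Q)$ of points $w\in\Lambda$ with $2\cosh l_w\leq Q^2$. Write the non-zero eigenvalues of $-\Delta$ on $\G\backslash\HH$ below $d^2/4$ as $s_j(d-s_j)$, with $d>s_1\geq s_2\geq\dots>d/2$, and put
\[
\sigma:=\min\Big\{\frac{n-1}{n+1},\ d-s_1\Big\}.
\]
The second entry is omitted if there is no such eigenvalue. Then
\begin{equation}\label{ball}
N(Q)=\frac{\omega_n}{2^d\,d\,V}\,Q^{2d}\big(1+O(Q^{-2\sigma})\big),
\end{equation}
where $V$ is the volume of $\G\backslash\HH$ and $\omega_n$ is that of $S^{n-1}$. The exponent goes back to Selberg for $n=2$, and to Lax and Phillips \cite{LP} and Levitan \cite{Le} in general. The directions of the orbit points are equidistributed \cite{Ni}.

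The pair correlation of these directions was first studied, for the modular group, by Boca, Pa\c{s}ol, Popa and Zaharescu \cite{BPPZ,BPZ}. Let $v_d$ be the volume of the unit ball in $\R^d$ and put $k_\G=(dV/v_d)^{1/d}$. Let $N_2(Q,\xi)$ be the number of ordered pairs of distinct points $w,w'\in\Lambda^*$ with
\[
2\cosh l_w\leq Q^2,\qquad 2\cosh l_{w'}\leq Q^2,\qquad \angle_o(w,w')<\frac{2k_\G}{Q^2}\,\xi,
\]
and let $R_{2,Q}(\xi):=N_2(Q,\xi)/N(Q)$. Kelmer and Kontorovich \cite{KK} for $n=2$, and Risager and S\"odergren \cite[Thm.\ 1.1]{RS} for all $n$, proved that
\begin{equation}\label{old}
R_{2,Q}(\xi)=R_2(\xi)+O_\xi(Q^{-\nu})
\end{equation}
for \emph{fixed} $\xi$, with an explicit function $R_2$. Their exponent $\nu>0$ is smaller than both $1/n$ and $d-s_1$, and for $n=2$ it is smaller than $1/26$. Our first result improves the exponent and lets $\xi$ vary.

\begin{theorem}\label{main}
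Uniformly for $Q\geq2$ and $Q^{-1}\leq\xi\leq Q^2$, we have
\[
R_{2,Q}(\xi)=R_2(\xi)\bigg(1+O\bigg(\Big(\frac{\xi}{Q^2}+\frac1{(Q\xi)^2}\Big)^{\sigma}\bigg)\bigg).
\]
In particular, \eqref{old} holds with $\nu=2\sigma$, and $R_{2,Q}(\xi)\sim R_2(\xi)$ whenever $Q\xi\to\infty$ and $\xi/Q^2\to0$.
\end{theorem}

\begin{remark}
In \cite{RS} the point $o$ is also assigned a direction. By \eqref{packing} below, this changes $N_2(Q,\xi)$ by $O(\xi^d+\log Q)$, which does not affect Theorem \ref{main}.
\end{remark}

\begin{remark}
The rate for fixed $\xi$ is that of \eqref{ball}. Without small eigenvalues it is $\nu=2-4/(n+1)$. We do not determine the best possible $\nu$. For \eqref{ball} the corresponding question is open as well; see \cite{CD,Vo} for recent results at almost every centre. However, no general estimate that is uniform for $1\leq\xi\leq2$ can have $\nu>2$. Indeed, let $\G$ be torsion-free of finite index in $G\cap\mathrm{SL}_{n+1}(\Z)$ and let $o=e_{n+1}$ in the hyperboloid model. Then $\cosh l_w\in\Z$, so $R_{2,\sqrt{2m}}(1)=R_{2,\sqrt{2m+1}}(1+\frac1{2m})$ for integers $m\geq2$. On the other hand $R_2(1+\frac1{2m})-R_2(1)\gg1/m$ by \eqref{R2}.
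\end{remark}

The condition $Q\xi\to\infty$ cannot be relaxed in general, for two reasons. First, let $\iota$ be the geodesic symmetry at $o$. If $w$ and $\iota w$ both lie in $\Lambda^*$, then $w,o,\iota w$ are collinear orbit points, and they produce a pair with angle zero. We put
\[
\varpi:=\lim_{Q\to\infty}\frac{\#\{w\in\Lambda\cap\iota\Lambda:2\cosh l_w\leq Q^2\}}{N(Q)}.
\]
Second, the ray from $w\in\Lambda^*$ through $o$ may end at a cusp of $\G$. We then call $w$ \emph{cuspidal}.

\begin{theorem}\label{critical}
The limit $\varpi$ exists, and it is positive if and only if $\G$ and $\iota\G\iota$ are commensurable. If $Q\to\infty$ and $Q\xi\to c\in[0,\infty)$, then
\begin{equation}\label{critlimit}
\frac{N_2(Q,\xi)}{Q^d}\longrightarrow\frac{\omega_n\,\varpi}{2^{d-1}d\,V}+\sum_{w\in\Lambda^*}\Phi_w(c).
\end{equation}
Here $\Phi_w(c)=c^d(e^{2l_w}-1)^{-d}$ if $w$ is not cuspidal, and $\Phi_w$ is given by \eqref{Phi} otherwise. We have $R_{2,Q}(c/Q)\sim R_2(c/Q)$ for all $c>0$ if and only if $\varpi=0$ and no $w$ is cuspidal.
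\end{theorem}

\begin{remark}
If $\G$ is cocompact and $\varpi>0$, then $R_{2,Q}(c/Q)/R_2(c/Q)\to1+Cc^{-d}$ with $C>0$, so the lower limit on $\xi$ in Theorem \ref{main} is exactly right. This happens in every dimension. One may take a torsion-free subgroup of finite index in the unit group of $x_1^2+\dots+x_n^2-\sqrt2\,x_{n+1}^2$ over $\Z[\sqrt2]$, with $o$ on the last coordinate axis.
\end{remark}

Since $R_2(\xi)\asymp\xi^d$, the predicted number of pairs has order $(Q^2\xi)^d$. One can therefore hope for an asymptotic formula only when $Q^2\xi\to\infty$. For a typical base point we obtain this whole range. In the next two theorems $\G$ is fixed and $o$ varies, and $\Lambda$ and $R_2$ vary with it. A \emph{random base point} is one with an absolutely continuous law on $\HH$.

\begin{theorem}\label{typical}
Let $Q\to\infty$ and $\xi/Q^2\to0$.
\begin{enumerate}[(i)]
\item If $o$ is a random base point and $Q^2\xi\to\infty$, then $R_{2,Q}(\xi)/R_2(\xi)\to1$ in probability.
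\item Let $\beta>1/d$. For almost every $o$, we have $R_{2,Q}(\xi)/R_2(\xi)\to1$ whenever $Q^2\xi\geq(\log Q)^\beta$.
\end{enumerate}
\end{theorem}

At the last scale the number of pairs stays random. In the upper half-space $\{(x,y):x\in\R^d,\,y>0\}$, let $\mathcal C(b):=\{(x,y):y\geq1,\ |x|\,y<b\}$.

\begin{theorem}\label{smallest}
Let $o$ be a random base point and let $c>0$. As $Q\to\infty$, the number $\frac12N_2(Q,c/Q^2)$ converges in distribution to the almost surely finite sum
\[
\sum_{\g\in\G\setminus\{1\}}\#\Big(\G o\cap g_\g\,\mathcal C\Big(\frac{k_\G c}{e^{2l_{\g o}}-1}\Big)\Big),
\]
where the $g_\g$ are Haar distributed in $\G\backslash G$, independent of each other and of $o$. In particular, if $\theta_{\min}(Q)$ is the smallest angle between two points $w\in\Lambda^*$ with $2\cosh l_w\leq Q^2$, then $Q^4\theta_{\min}(Q)$ has a limit distribution on $(0,\infty)$.
\end{theorem}

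As in \cite{BPPZ,KK,RS}, we sort the pairs by the relative position of their two points. This leads to one counting region for each $w\in\Lambda^*$, which we describe as a solid of revolution about the geodesic through $w$ and $o$. The main analytic step is a count in tubes around an arbitrary geodesic, with the exponent $\sigma$ and with a precise dependence on the height in the cusps. Its errors can be summed over all $w$ without loss. What remains comes from almost collinear triples of orbit points, and these govern the smallest scales.

Section \ref{prereq} collects background material. Section \ref{volumes} describes the regions and their volumes, and Section \ref{counts} contains the counting estimate. Almost collinear triples are studied in Section \ref{triples}, and the theorems are proved in Section \ref{proofs}. A Bessel function estimate is left to the appendix.

At the scale of the mean spacing, Marklof and Vinogradov \cite{MV} proved the convergence of all local statistics, and Lutsko \cite{Lu} treated geometrically finite groups. The description of limits by random hyperbolic lattices, used in Theorem \ref{smallest}, follows \cite{MV}.

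\subsection*{Notation}
Implied constants may depend on $n$ and $\G$, and on $o$, locally uniformly among points with trivial stabilizer. We write $x_+=\max(x,0)$.

\section{Prerequisites}\label{prereq}

\subsection{Coordinates}
In the upper half-space the volume is $d\mu=y^{-n}dx\,dy$. Let $\jj=(0,1)$ and let $K$ be its stabilizer. We write $n_x$ for translation by $x$, $a_y$ for dilation by $y$, $M$ for the group of rotations about the vertical axis, and $\bar n_v$ ($v\in\R^d$) for the unipotent elements fixing the boundary point $0$. Thus
\[
a_\epsilon^{-1}n_xa_\epsilon=n_{x/\epsilon},\qquad a_\epsilon^{-1}\bar n_va_\epsilon=\bar n_{\epsilon v}.
\]
The products $n_xa_ym\bar n_v$ with $m\in M$ give coordinates on an open subset of $G$. In them, Haar measure is a multiple of $y^{-n}dx\,dy\,dm\,dv$, where $dm$ has mass one.

Let $L:\R\to\HH$ be a unit speed geodesic. For $p\in\HH$, let $L(u)$ be the point of $L$ nearest to $p$, and let $S=\sinh\dist(p,L)$. If $L(u)=(0,e^u)$, then $e^{2u}=|x|^2+y^2$ and $S=|x|/y$. The image of $\mu$ under $p\mapsto(u,S)$ is $v_d\,d(S^d)\,du$, and
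\begin{equation}\label{fermi}
\cosh\dist(p,L(u'))=\sqrt{1+S^2}\,\cosh(u-u').
\end{equation}
For $w\in\Lambda^*$, let $L_w$ be the geodesic with $L_w(-l_w)=w$ and $L_w(0)=o$.

Since $\Lambda$ is uniformly separated, the number of its points in a set is at most a constant times the volume of the $1$-neighbourhood of that set. We call this the \emph{packing bound}. For example, for any direction at $o$,
\begin{equation}\label{packing}
\#\{w\in\Lambda^*:l_w=m+O(1),\ w\text{ within angle $\alpha$ of it}\}\ll1+(\alpha e^m)^d.
\end{equation}

\subsection{Heights and small eigenvalues}
Fix a $\G$-invariant family of disjoint open horoballs, one at each cusp, whose complement $\mathcal K$ is compact modulo $\G$. Put $Y(z)=\exp\dist(z,\mathcal K)$ and $Y(g)=Y(g\jj)$. The function $\log Y$ is $1$-Lipschitz, and $Y=y$ on a horoball that has been moved to $\{y>1\}$.

The spectrum of $-\Delta$ below $d^2/4$ consists of finitely many eigenvalues. Let $\phi_j$ be real orthonormal eigenfunctions for the $s_j$. The structure of the cusps, and the Fourier expansion there, give the standard bounds
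\begin{equation}\label{cusp}
\#\{\g\in\G:\dist(z,\g z)\leq C\}\ll_CY(z)^d,\qquad\phi_j(z)\ll Y(z)^{d-s_j};
\end{equation}
see \cite{LP,So}. We need the following averages of $Y$.

\begin{lemma}\label{heights}
Fix $0\leq\alpha<d/2$ and $C\geq1$.
\begin{enumerate}[(i)]
\item If $g\in G$ and $0<\rho\leq1/Y(g)$, then $\sum_{x\in\rho\Z^d,\,|x|\leq C}Y(g(x,\rho))^\alpha\ll\rho^{-d}$.
\item If $m\geq0$ and $i\in\Z$, then $\sum_{m\leq l_w<m+1}Y(L_w(i))^\alpha\ll e^{dm+\alpha(|i|-m)_+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal B(z,r)$ denote a hyperbolic ball. We first show that
\begin{equation}\label{ballaverage}
\int_{\mathcal B(z,r)}Y^\alpha\,d\mu\ll e^{dr}\qquad\text{if }e^r\geq Y(z).
\end{equation}
Take a horoball meeting $\mathcal B(z,r)$ and move it to $\{y>1\}$, with $z=(0,y_0)$. Put $D=y_0e^r$, so that $D>1$. The ball is given by $|x|^2<(D-y)(y-y_0e^{-r})$. Hence the horoball contributes
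\[
\ll\int_1^\infty y^{\alpha-d-1}(Dy)^{d/2}\,dy\ll D^{d/2}.
\]
If $y_0>1$, which happens for at most one horoball, then $D\leq e^{2r}$. If $y_0\leq1$, then $\mathcal B(z,r+1)\cap\{1<y<2\}$ has volume $\gg D^{d/2}$. As the horoballs are disjoint, \eqref{ballaverage} follows.

The points in (i) are uniformly separated and lie within $\log(1/\rho)+O(1)$ of $g\jj$, so (i) follows from \eqref{ballaverage}. In (ii) we may assume $|i|\leq m$, since $\log Y$ is $1$-Lipschitz. By \eqref{packing}, a unit ball then contains $L_w(i)$ for $O(e^{d(m-|i|)})$ of the points $w$. Now apply \eqref{ballaverage} with $z=o$ and $r=|i|+O(1)$.
\end{proof}

\subsection{Homogeneous dynamics}
The following results are not needed for Theorem \ref{main}.
\begin{enumerate}[(D1)]
\item Let $g\in G$, and let $x\in\R^d$ have an absolutely continuous law. As $\epsilon\to0$, the law of $(x,\G gn_xa_\epsilon)$ tends to the product of the law of $x$ and the Haar probability measure (see \cite[Sect.\ 3]{MV}).
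\item Let $G$ be a closed subgroup of a Lie group $G_1$, and let $\G_1\subset G_1$ be a lattice with $\G_1G$ dense. If $k\in K$ is Haar distributed, then $\G_1ka_\epsilon$ equidistributes in $\G_1\backslash G_1$ as $\epsilon\to0$ (Shah \cite[Cor.\ 1.2]{Sh1}). This applies to $G_1=G$. It also applies to the diagonal in $G\times G$ with $\G_1=\G\times\G'$ when $\G$ and $\G'$ are not commensurable, since $\G\G'$ is then dense in $G$ (see \cite[Sect.\ 1.2]{GO}).
\item A probability measure on $\G_1\backslash G_1$ that is invariant and ergodic under a connected unipotent subgroup is the invariant measure on a closed orbit of a closed subgroup (Ratner \cite{Ra}).
\item For almost every $\eta\in\partial\HH$, every geodesic $L$ ending at $\eta$ satisfies $Y(L(u))\leq u^{1/d+o(1)}$ as $u\to\infty$ (Sullivan \cite{Su}).
\end{enumerate}

\section{Volume computations}\label{volumes}

From now on we write
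\[
X=Q^2,\qquad\theta=2k_\G\xi/X,\qquad\zeta=\tfrac12X\tan\theta=k_\G\xi\,(1+O(\theta^2)),
\]
and we assume $\theta\leq1$ unless stated otherwise.

\subsection{The counting regions}
The number $N_2(Q,\xi)$ counts the $\G$-orbits of triples $(p,w',w)$ of distinct points of $\Lambda$ such that $2\cosh\dist(p,w')\leq X$, $2\cosh\dist(p,w)\leq X$ and $\angle_p(w',w)<\theta$. We choose the representative with $w'=o$. For given $w$, let $\Omega_w$ be the set of all $p\in\HH\setminus\{o,w\}$ satisfying these three inequalities.

Put $l=l_w$ and use the coordinates $(u,S)$ attached to $L_w$. Let $c_+$ be the larger and $c_-$ the smaller of $\cosh u$ and $\cosh(u+l)$, and define
\[
A(u)=\frac X{2c_+},\qquad B(u)=\frac{\sinh l}{\zeta c_-}\,A(u),\qquad\tau(u)=\tanh u\,\tanh(u+l).
\]
By \eqref{fermi} and the laws of cosines and sines, the angle $\varphi=\angle_p(o,w)$ satisfies
\[
\sinh\dist(p,o)\,\sinh\dist(p,w)\,(\cos\varphi,\ \sin\varphi)=\big(c_+c_-(S^2+\tau),\ S\sinh l\big).
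\]
Hence
\begin{equation}\label{Omega}
\Omega_w=\big\{p:\sqrt{1+S^2}\leq A,\quad S^2+\tau>BS\big\}.
\end{equation}
For $p\in\Lambda\cap\Omega_w$, we call the pair $(w,p)$ \emph{outer} if $S\geq B/2$ and \emph{inner} otherwise.

Exchanging $w'$ and $w$ replaces $u$ by $-l-u$ and preserves $S$, $A$, $B$ and $\tau$. The weight $\chi_w(u)=\min\{1,(u+\frac l2+\frac12)_+\}$ satisfies $\chi_w(u)+\chi_w(-l-u)=1$. An inner pair has
\begin{equation}\label{innertau}
\tau>S(B-S)\geq SB/2\geq S^2,
\end{equation}
so that $u>0$ or $u<-l$. It follows that
\begin{equation}\label{split}
N_2(Q,\xi)=2\sum_{w\in\Lambda^*}\mathcal O_w+2\,\mathcal I,
\end{equation}
where $\mathcal O_w$ counts the outer pairs $(w,p)$ with weight $\chi_w(u)$, and $\mathcal I$ is the number of inner pairs with $u>0$.

\subsection{The main term}
We shall compare the outer part of $\Omega_w$ with the set $\{B<S\leq A\}$. By symmetry, its weighted volume is
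\[
v_d\int\chi_w\,(A^d-B^d)_+\,du=v_d(X/2)^d\,h_\zeta(l),
\]
where
\[
h_\zeta(l):=\int_{-l/2}^\infty\bigg(1-\Big(\frac{\sinh l}{\zeta\cosh u}\Big)^d\bigg)_+\frac{du}{\cosh^d(u+l)}.
\]
Put $\mathcal H(\zeta)=\sum_{w\in\Lambda^*}h_\zeta(l_w)$.

For $i\in\Z$ let $\chi_{w,i}(u)=\chi_w(u)(1-|u-i|)_+$, so that $\sum_i\chi_{w,i}=\chi_w$. We call $(w,i)$ \emph{active} if $B\leq2A$ somewhere on the support of $\chi_{w,i}$. Only active $(w,i)$ contribute to $\mathcal O_w$ or to $h_\zeta(l_w)$. On the support we have $c_+\asymp e^{i+l}$ and $c_-\asymp e^{|i|}$. Thus for active $(w,i)$,
\begin{equation}\label{active}
i\geq-\tfrac l2-\tfrac32,\qquad e^l\ll\zeta e^{|i|},\qquad B\ll A\asymp A_{w,i}:=Xe^{-i-l}.
\end{equation}
If $i<0$, this forces $e^l\ll\zeta^2$. So for sufficiently small $\zeta$, all active $(w,i)$ have $e^i\gg e^l/\zeta$, and
\begin{equation}\label{smallzeta}
\sum_{i:\,(w,i)\text{ active}}A_{w,i}^d\ll(X\zeta e^{-2l_w})^d.
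\end{equation}

\begin{lemma}\label{cellsum}
Put $E=\zeta/X+1/(X\zeta^2)$. For $\alpha\in\{0,\sigma\}$ and all $\zeta>0$,
\[
\sum_{(w,i)\text{ active}}A_{w,i}^{d-\alpha}\,Y(L_w(i))^\alpha\ll(X\zeta)^dE^\alpha.
\]
\end{lemma}

\begin{proof}
Note that $\sigma<d/2$. Group the points $w$ according to $m=\lfloor l_w\rfloor$. By Lemma \ref{heights}(ii), the sum is
\[
\ll X^{d-\alpha}\sum_{m,i}e^{\alpha\max(m,i)-(d-\alpha)i},
\]
where $m\geq0$, $i\geq-m/2-2$ and $e^m\ll\zeta e^{|i|}$. The terms with $i<0$ have $e^m\ll\zeta^2$, and their sum is $\ll\sum_me^{(d+\alpha)m/2}\ll\zeta^{d+\alpha}$. A term with $i\geq0$ is $\ll(1+\zeta)^\alpha e^{-(d-2\alpha)i}$. Summing first over $e^i\gg e^m/\zeta$ and then over $m$ gives $O((1+\zeta)^\alpha\zeta^{d-2\alpha})$. The total is $\ll X^{d-\alpha}(\zeta^{d+\alpha}+\zeta^{d-2\alpha})$.
\end{proof}

\begin{lemma}\label{Hlemma}
For $\zeta>0$ we have $\mathcal H(\zeta)\asymp\zeta^d$ and $0<\mathcal H'(\zeta)\ll\zeta^{d-1}$. For fixed $l$,
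\begin{equation}\label{hsmall}
h_\zeta(l)\sim\frac1{2d}\Big(\frac{2\zeta}{e^{2l}-1}\Big)^d\qquad\text{as }\zeta\to0.
\end{equation}
\end{lemma}

\begin{proof}
The upper bounds follow from Lemma \ref{cellsum} with $\alpha=0$, since $\zeta\partial_\zeta(A^d-B^d)=dB^d\leq dA^d$ where $B<A$. As $\zeta\to0$, only large $u$ contribute to $h_\zeta(l)$. Substituting $t=2e^{-u}\sinh l/\zeta$ then gives
\[
h_\zeta(l)\sim\Big(\frac{2\zeta}{e^{2l}-1}\Big)^d\int_0^1(1-t^d)\,t^{d-1}\,dt,
\]
which is \eqref{hsmall}. As $\mathcal H$ is increasing, the lower bound follows for bounded $\zeta$. For large $\zeta$ there are $\gg\zeta^{2d}$ points $w$ with $e^{l}\leq\zeta^2/100$. For each of them, the interval $-l/2\leq u\leq1-l/2$ contributes $\gg\zeta^{-d}$ to $h_\zeta(l)$.
\end{proof}

\subsection{Inner pairs}
Let $\mathcal I_{i,m}$ be the number of inner pairs with $u>0$, $\lfloor u\rfloor=i$ and $\lfloor l_w\rfloor=m$.

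\begin{lemma}\label{inner}
A pair counted by $\mathcal I_{i,m}$ satisfies
\begin{gather*}
e^{u+l_w}\leq X,\qquad S\ll\min(1,\theta e^{2i}),\qquad l_p=i+O(1),\\
\pi-\angle_o(w,p)\ll\alpha_i:=\min(e^{-i},\theta e^i).
\end{gather*}
For every set $\mathcal S$ of pairs $(i,m)$ with $e^{i+m}\leq X$, we have
\begin{equation}\label{innersum}
\sum_{(i,m)\in\mathcal S}\mathcal I_{i,m}\ll\sum_{(i,m)\in\mathcal S}e^{d\min(i,m)}+(X\zeta)^{d/2}.
\end{equation}
In particular, $\mathcal I\ll X^{d/2}+(X\zeta)^{d/2}$.
\end{lemma}

\begin{proof}
The first inequality holds because $A\geq1$. By \eqref{innertau} we have $S<1$ and $S<2/B\ll\theta e^{2i}$, and then \eqref{fermi} gives $l_p=i+O(1)$. The angle $\pi-\angle_o(w,p)$ is acute, and its sine is $S/\sinh l_p\ll\alpha_i$.

Now choose first the point corresponding to the smaller of $i$ and $m$, and apply \eqref{packing} to the other. This gives
\[
\mathcal I_{i,m}\ll e^{d\min(i,m)}+\alpha_i^de^{d(i+m)}.
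\]
The second terms add up to $\ll X^d\sum_i\alpha_i^d\ll X^d\theta^{d/2}\ll(X\zeta)^{d/2}$. The first terms add up to $\ll\sum_{2j\leq\log X}(1+\log X-2j)e^{dj}\ll X^{d/2}$.
\end{proof}

\section{Comparing counts with volumes}\label{counts}

\subsection{Two spectral estimates}
Let $\pi$ be the right regular representation on $L^2(\G\backslash G)$, and regard $L^2(\G\backslash\HH)$ as its space of $K$-invariant vectors. Let $\Delta_{\mathfrak n}$ be the self-adjoint operator by which the Laplacian of $\R^d$ acts through $x\mapsto\pi(n_x)$. For $R=1,2,4,\dots$ we say that $\psi\in L^2(\G\backslash\HH)$ has \emph{frequency $R$} if its spectral measure for $-\Delta$ lives on $\{d^2/4+t^2:R-1\leq t<2R-1\}$.

\begin{lemma}\label{tempered}
If $\psi$ has frequency $R$ and $0<\eta\leq1$, then
\[
\big\|(1-\eta^{-2}\Delta_{\mathfrak n})^{-d}\psi\big\|\ll(\eta/R)^{d/2}\|\psi\|,
\]
with an extra factor $\log(2/\eta)$ if $R=1$.
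\end{lemma}

The proof is in the appendix. For the small eigenvalues we use a differential equation for horospherical averages, in the manner of Burger \cite{Bu}.

\begin{lemma}\label{exceptional}
Let $\chi$ be smooth and supported in $|x|\leq C$. For $g\in G$ and $0<y\leq C$,
\[
I_\chi(y):=\int\chi(x)\,\phi_j(g(x,y))\,dx\ll_C\|\chi\|_{C^{2d}}\,(yY(g))^{d-s_j}.
\]
\end{lemma}

\begin{proof}
Put $b=d-s_j\in(0,d/2)$ and $Y=Y(g)$. By \eqref{cusp} we have $I_\chi(y)\ll\|\chi\|_\infty Y^by^{-b}$, so we may assume $y\leq1$. The eigenvalue equation gives
\[
(y\partial_y-b)(y\partial_y-s_j)I_\chi=-y^2I_{\Delta_x\chi}.
\]
In particular $I_\chi(1),I_\chi'(1)\ll\|\chi\|_{C^2}Y^b$. By variation of constants,
\[
I_\chi(y)\ll\|\chi\|_{C^2}Y^by^b+\int_y^1(y/t)^b\,|I_{\Delta_x\chi}(t)|\,t\,dt.
\]
Thus a bound with the power $y^{b'}$ for $I_{\Delta_x\chi}$ gives one with $y^{\min(b,b'+1)}$ for $I_\chi$. Starting from $b'=-b$, we reach $b$ after $d$ steps.
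\end{proof}

\subsection{Counting near a horosphere}
For $F:\R^d\times\R\to[0,1]$, let $\osc_\delta F(x,y)$ be the oscillation of $F$ on the open Euclidean ball of radius $\delta$ about $(x,y)$. We call a Borel function $F$ \emph{$C$-regular} if it vanishes outside $\{|x|\leq C,\ C^{-1}\leq y\leq C\}$ and
\[
\int\osc_\delta F(x,y)\,dy\leq C\delta\qquad\text{for all }x\in\R^d,\ 0<\delta\leq1.
\]

\begin{proposition}\label{box}
Let $F$ be $C$-regular and put $F_\epsilon(x,y)=F(x,y/\epsilon)$. For $g\in G$ and $0<\epsilon\leq1$,
\[
\sum_{p\in\Lambda}F_\epsilon(g^{-1}p)=\frac1V\int F_\epsilon\,d\mu+O_C\big(\epsilon^{-d}(\epsilon Y(g))^\sigma\big).
\]
\end{proposition}

\begin{proof}
Let $\mathcal E$ be $\epsilon^d$ times the difference between the sum and the main term. Put $Y=Y(g)$ and $\kappa=\epsilon Y$. The packing bound gives $\mathcal E\ll1$, so we may assume that $\kappa$ is small. Choose a power of two $\delta\asymp\kappa^{d/(d+2)}$. Then $\epsilon\leq\kappa\leq\delta$ and $(\kappa/\delta)^{d/2}\asymp\delta$.

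\emph{Step 1: smoothing.} Let $F^+$ and $F^-$ be the supremum and the infimum of $F$ over balls of radius $C_1\delta$, with $C_1$ a large constant. Let $F^\pm_H$ be the convolution of $F^\pm$ with a standard mollifier of radius $1/H$. Here $H$ runs over the powers of two in $[H_0,1/\delta]$, and the constant $H_0$ is so large that all supports lie in a fixed compact subset of $\{y>0\}$. For either sign, write
\[
F^\pm_{1/\delta}=\sum_Hf_H,\qquad f_{H_0}=F^\pm_{H_0},\qquad f_H=F_H^\pm-F_{H/2}^\pm\quad(H>H_0).
\]
For $H>H_0$ we have $\partial^\beta f_H\ll H^{|\beta|}\osc_{O(1/H)}F$. Hence for every $H$ the function
\[
W_H(x,y):=\max_{|\beta|\leq2d+2}\ \sup_{|x'-x|\leq d/H}H^{-|\beta|}\,|\partial^\beta f_H(x',y)|
\]
satisfies
\begin{equation}\label{W}
W_H\ll1,\qquad\int W_H(x,y)\,dy\ll1/H\quad\text{for all }x.
\end{equation}

We thicken in the stable direction, as in \cite{EM}. Fix a compactly supported smooth probability density $\vartheta$ on $\R^d$. For $\psi\in L^2(\G\backslash\HH)$, put
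\[
J(f,\psi)=\int f(x,y)\,\vartheta(v)\,\psi(gn_xa_ym\bar n_va_\epsilon\jj)\,y^{-n}dx\,dy\,dm\,dv.
\]
The argument of $\psi$ is $g(x+\epsilon yx_0,\epsilon yy_0)$, where $(x_0,y_0)=m\bar n_{\epsilon v}\jj=\jj+O(\epsilon)$. For fixed $m$ and $v$, this map pulls $\mu$ back to $(\epsilon y_0)^{-d}y^{-n}dx\,dy$. If the argument is within distance $\delta$ of $p=g(x_p,\epsilon y_p)$, and $y$ or $y_p$ is bounded, then $(x,y)=(x_p,y_p)+O(\delta)$. So with
\[
\Psi=\Psi^\delta:=\sum_{p\in\Lambda}\frac{1_{\mathcal B(p,\delta)}}{\mu(\mathcal B(p,\delta))}
\]
and $C_1$ large enough, we obtain
\[
J(F^-_{1/\delta},\Psi)-O(\epsilon)\leq\epsilon^d\sum_{p\in\Lambda}F_\epsilon(g^{-1}p)\leq J(F^+_{1/\delta},\Psi)+O(\epsilon).
\]

Decompose $\Psi=V^{-1}+\sum_jc_j\phi_j+\sum_R\Psi_R$, where $\Psi_R$ has frequency $R$. Clearly $c_j\ll1$. The constant contributes $V^{-1}\epsilon^d\int F_\epsilon\,d\mu+O(\delta)$. We also have
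\begin{equation}\label{weyl}
\|\Psi_R\|\ll R^{n/2}.
\end{equation}
Indeed, let $T_r$ be the operator of averaging over balls of radius $r$. It is a contraction and a function of $\Delta$. If $r=c/R$ with $c$ small, its multiplier is at least $1/2$ at frequency $R$. Since $T_r\Psi^\delta=T_\delta\Psi^r$, we get $\|\Psi_R\|\leq2\|\Psi^r\|\ll R^{n/2}$.

\emph{Step 2: the tempered spectrum.} Define $\tilde f_H(n_xa_ym\bar n_v)=f_H(x,y)\vartheta(v)$ and $U_H(g')=\sum_{\g\in\G}\tilde f_H(g^{-1}\g g')$. Up to a constant factor, $J(f_H,\psi)=\langle\pi(a_\epsilon)\psi,U_H\rangle$. The function $\tilde f_H$ is supported in a fixed compact part of the coordinate patch. By \eqref{cusp}, the sum defining $U_H$ has $O(Y^d)$ non-zero terms. So Cauchy--Schwarz and \eqref{W} give
\[
\|\mathcal DU_H\|\ll Y^{d/2}H^{r-1/2}
\]
for each fixed left invariant differential operator $\mathcal D$ of order $r\leq2d+2$. Since $\Delta_{\mathfrak n}\pi(a_\epsilon)=\epsilon^{-2}\pi(a_\epsilon)\Delta_{\mathfrak n}$, we have
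\[
\langle\pi(a_\epsilon)\psi,U_H\rangle=\big\langle\pi(a_\epsilon)(1-(H\epsilon)^{-2}\Delta_{\mathfrak n})^{-d}\psi,\ (1-H^{-2}\Delta_{\mathfrak n})^dU_H\big\rangle.
\]
Lemma \ref{tempered} and \eqref{weyl} now give
\[
J(f_H,\Psi_R)\ll(H\epsilon/R)^{d/2}R^{n/2}\,Y^{d/2}H^{-1/2}=(H\kappa)^{d/2}(R/H)^{1/2},
\]
with an extra factor $\log(2/\epsilon)$ if $R=1$.

If $R>H$, we first write $\Psi_R=\Delta\psi$, where $\psi$ has frequency $R$ and $\|\psi\|\ll R^{-2}\|\Psi_R\|$. On $K$-invariant vectors $\Delta$ is the Casimir operator, which is symmetric and commutes with $\pi(a_\epsilon)$. Moving it onto $U_H$ gains a factor $(H/R)^2$. Summing over $R$ and $H$, we find that the tempered spectrum contributes
\[
\ll\sum_{H\leq1/\delta}(H\kappa)^{d/2}\big(1+H^{-1/2}\log(2/\epsilon)\big)\ll\delta+\delta^{3/2}\log^2(2/\epsilon).
\]

\emph{Step 3: small eigenvalues.} Fix a smooth $\chi\geq0$ supported in $|x|\leq d$ with $\sum_{q\in\Z^d}\chi(x-q)=1$. Put $\rho=1/(HY)$. For fixed $y$, $m$ and $v$, cut $f_H(\cdot,y)$ into pieces using the functions $\chi(x/\rho-q)$. Apply Lemma \ref{exceptional} to each piece, with $gn_{\rho q}a_\rho$ in place of $g$, at height $\epsilon yy_0/\rho\ll H\kappa\leq1$. The shift $\epsilon yx_0$ is $O(\rho)$ and does no harm. The $x$-integral of the piece is
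\[
\ll\rho^d\,W_H(\rho q,y)\,\big(H\kappa\,Y(g(\rho q,\rho))\big)^{d-s_j}.
\]
We integrate in $y$ by \eqref{W} and sum over $q$ by Lemma \ref{heights}(i). This gives
\[
J(f_H,\phi_j)\ll H^{-1}(H\kappa)^{d-s_j}\leq H^{\sigma-1}\kappa^\sigma,
\]
and the sum over $H$ is $O(\kappa^\sigma)$.

\emph{Step 4: removing the logarithm.} So far we have $\mathcal E\ll\kappa^\sigma+\delta^{3/2}\log^2(2/\epsilon)$. Put $\alpha=\frac{5d}{4(d+2)}$, so that $\sigma<\alpha<d/2$ and $\delta^{3/2}\ll\kappa^\alpha$. Then
\begin{equation}\label{weak}
\mathcal E\ll\epsilon^\sigma Y^\alpha.
\end{equation}
This also holds when $\kappa$ is not small, because $\mathcal E\ll1$. We improve it by subdividing the horosphere; compare \cite{St}. Put $\rho=1/Y$. The functions $F^q(x,y)=\chi(x)F(\rho q+\rho x,y)$ are $O(1)$-regular, and
\[
F_\epsilon(g^{-1}p)=\sum_qF^q_\kappa\big((gn_{\rho q}a_\rho)^{-1}p\big).
\]
Applying \eqref{weak} to each term, and then Lemma \ref{heights}(i), we obtain
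\[
\mathcal E\ll\rho^d\kappa^\sigma\sum_{|q|\ll1/\rho}Y(g(\rho q,\rho))^\alpha\ll\kappa^\sigma.\qedhere
\]
\end{proof}

\subsection{Counting in tubes}

\begin{corollary}\label{tube}
Let $L$ be any geodesic and let $I=[i-1,i+1]$. Let $\chi:\R\to[0,1]$ be supported in $I$, let $f:\R\to(0,\infty)$, and suppose that $\chi$ and $\log f$ are $2$-Lipschitz. Then
\[
\sum_{p\in\Lambda:\ S\leq f(u)}\chi(u)=\frac{v_d}V\int\chi f^d\,du+O\big(1+f(i)^{d-\sigma}Y(L(i))^\sigma\big).
\]
The same error term bounds the sum of $\chi(u)$ over the $p\in\Lambda$ with $|S-f(u)|\leq1$.
\end{corollary}

\begin{proof}
Cut the region into shells $2^{-j-1}f<S\leq2^{-j}f$, stopping when $2^{-j}f(i)$ falls below a large constant. What is left has bounded diameter. It therefore suffices to treat the shell $f/2<S\leq f$ when $\epsilon=1/f(i)$ is small. Choose $g$ with $L(u)=g(0,e^{u-i})$. The weight of $p$ is then $F_\epsilon(g^{-1}p)$, where
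\[
F(x,y)=\chi(u)\,1_{(1/2,1]}\Big(\frac{|x|}{\epsilon yf(u)}\Big),\qquad u=i+\tfrac12\log(|x|^2+\epsilon^2y^2).
\]
On the support of $F$ we have $|x|\asymp y\asymp1$. In this range $\log(|x|/y)-\log f(u)$ is uniformly Lipschitz, and its $y$-derivative is $-1/y+O(\epsilon^2)$. Thus $F$ is $O(1)$-regular, and Proposition \ref{box} applies.

The last claim is trivial for bounded $f(i)$. Otherwise, apply the first claim to $(1\pm C/f(i))f$ with $C$ large, and subtract.
\end{proof}

The ball in \eqref{ball} is given by $\sqrt{1+S^2}\leq X/(2\cosh u)$, for any $L$ with $L(0)=o$. Since $Y(L(i))\ll e^{|i|}$, summing Corollary \ref{tube} over $i$ recovers \eqref{ball} as stated, without a logarithmic factor. For the outer pairs we get the following.

\begin{proposition}\label{outer}
For every $w\in\Lambda^*$,
\[
\mathcal O_w=\frac{v_d}V\Big(\frac X2\Big)^dh_\zeta(l_w)+O\bigg(\sum_{i:\,(w,i)\text{ active}}A_{w,i}^d\min\Big\{1,\frac{Y(L_w(i))}{A_{w,i}}\Big\}^\sigma\bigg).
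\]
\end{proposition}

\begin{proof}
We treat each active $(w,i)$ separately, with the weight $\chi_{w,i}$. If $A<1$ on its support, there are no points by \eqref{Omega}, and the error term absorbs the volume. Otherwise $A_{w,i}\gg1$, and both the count and the volume are $O(A_{w,i}^d)$ by the packing bound. Since $|\tau|<1$, \eqref{Omega} shows that $\Omega_w\cap\{S\geq B/2\}$ and $\{B<S\leq A\}$ differ only within
\[
\{S\leq1\}\cup\{|S-A|\leq1\}\cup\{|S-B|\leq1\}.
\]
Now apply Corollary \ref{tube} to $A$, $B$ and $\min(A,B)$, and use \eqref{active}.
\end{proof}

\begin{corollary}\label{outersmall}
Let $Q\to\infty$ and $\xi\to0$. Then $\mathcal O_w\ll(X\xi e^{-2l_w})^d$ uniformly in $w$. For fixed $w$, with $Y_w:=Y(L_w(\log(1/\xi)))$, we have
\[
2\,\mathcal O_w=\Big(\frac{X\xi}{e^{2l_w}-1}\Big)^d\Big(1+o(1)+O_w\Big(\Big(\frac{Y_w}{X\xi}\Big)^\sigma\Big)\Big).
\]
\end{corollary}

\begin{proof}
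The first claim follows from \eqref{smallzeta}. For the second, the main term comes from \eqref{hsmall} and $v_dk_\G^d=dV$. For active $(w,i)$ we have $\xi e^i\gg1$ and $Y(L_w(i))\ll Y_w\xi e^i$. Hence the error in Proposition \ref{outer} is $O((X\xi)^{d-\sigma}Y_w^\sigma)$.
\end{proof}

\section{Almost collinear triples}\label{triples}

\subsection{The symmetry at the base point}

\begin{lemma}\label{symmetric}
Fix $C>0$, and let $r\to\infty$ and $\delta\to0$. Consider the pairs $(p,q)\in\Lambda\times\iota\Lambda$ for which both points are within $\delta$ of a segment $L([r-C,r+C])$ with $L(0)=o$. The number of such pairs with $p\neq q$ is $o(e^{dr})$. If $\G$ and $\G'=\iota\G\iota$ are not commensurable, the condition $p\neq q$ can be dropped.
\end{lemma}

\begin{proof}
Take $o=\jj$. It suffices to prove the bound $O_C(\delta^de^{dr})$ for fixed small $\delta$ and all large $r$. Let $Z$ be the closed $2\delta$-neighbourhood of $\{(0,e^u):|u|\leq C\}$, so that $\mu(Z)\ll\delta^d$. Each of our pairs lies in $ka_{e^{-r}}Z$ for a set of $k\in K$ of measure $\gg(\delta e^{-r})^d$. It is thus enough to show that the number of pairs in $ka_{e^{-r}}Z$ has mean $O(\delta^{2d})$ over $K$ for large $r$. The counting functions below are bounded and upper semicontinuous, so (D2) bounds their limiting means by their integrals.

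In the incommensurable case we use $\#(\Lambda\cap gZ)\cdot\#(\iota\Lambda\cap g'Z)$ on $\G\backslash G\times\G'\backslash G$. Its integral is $(\mu(Z)/V)^2$.

In the commensurable case we use the number of pairs $p\neq q$ in $gZ$, as a function on $(\G\cap\G')\backslash G$. Only finitely many orbits of pairs occur, independently of $\delta$. By unfolding, each orbit contributes a multiple of the measure of $\{g\in G:p,q\in gZ\}$. The condition $g^{-1}p\in Z$ has measure $O(\delta^d)$. Given $g^{-1}p$, the point $g^{-1}q$ is uniform on a sphere of fixed positive radius about it, and lies in $Z$ with probability $O(\delta^d)$.
\end{proof}

\subsection{Moving the base point}
We now denote the base point by $z$ and use the Klein model, in which $G$ acts projectively on the unit ball of $\R^n$. For distinct points $z,z'$ of the closed ball, let $e(z,z')$ be the point where the ray from $z'$ through $z$ leaves the ball. The line meets the sphere transversally, so $e$ is real-analytic near every such pair. For $\g\neq1$, put
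\[
\eta_\g(z)=e(z,\g z),\qquad\eta^*_\g(z)=e(\g z,z).
\]
Thus $\eta_\g(z)$ is the forward endpoint of $L_{\g z}$ when the base point is $z$. On the sphere, away from the fixed points of $\g$, the map $\eta_\g$ is the identity.

\begin{lemma}\label{generic}
Let $\g,\g'$ run over pairs of distinct elements of $\G\setminus\{1\}$. For almost every $z_0$ the following hold.
\begin{enumerate}[(i)]
\item The points $z_0,\g z_0,\g'z_0$ are not collinear.
\item At $z_0$, the differentials of $\eta_\g$ and $\eta_{\g'}$ have rank $d$ and different kernels.
\item There is a closed ball $D$ about $z_0$, consisting of points with trivial stabilizer, on which all $\eta_\g$ have rank $d$. Moreover, outside a finite set $\mathcal F$ of pairs $(\g,\g')$, we have uniformly
\[
\mu\{z\in D:\angle_z(\g z,\g'z)\geq\pi-\alpha\}\ll_D\alpha^d\qquad(\alpha>0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Collinearity is an algebraic condition on $z$. It fails at a generic point of the sphere, since three distinct points of a sphere are never collinear. This proves (i).

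Fixed point sets in $\HH$ have codimension at least two, so our maps are analytic on a connected domain. The rank of $\eta_\g$ is $d$ near the sphere, and hence almost everywhere. Suppose that $(\eta_\g,\eta_{\g'})$ has rank $d$ on a set of positive measure. Then its rank is at most $d$ everywhere. Near a generic point of the sphere, $\eta_{\g'}$ is therefore constant on the fibres of $\eta_\g$. These fibres are curves crossing the sphere transversally, and on the sphere the two maps agree. So $\eta_\g=\eta_{\g'}$ on an open set, contradicting (i). This proves (ii).

Every sequence $\g\to\infty$ has a subsequence along which $z\mapsto\g z$ converges, locally uniformly with all derivatives, to a constant $b$ on the sphere. Then $\eta^*_\g\to b$, while $\eta_\g\to e(\cdot,b)$, which has rank $d$ everywhere. So on a small ball $D$ the family $\{\eta_\g\}$ is bounded in $C^2$, and the $d$th singular values of its differentials are bounded below. The same holds for $\eta_\g-\eta^*_{\g'}$ once $\g'$ is large. The implicit function theorem then shows that $|\eta_\g-\eta^*_{\g'}|\ll\alpha$ only on a set of measure $O(\alpha^d)$. This set contains the one in (iii). As (iii) is symmetric in $\g$ and $\g'$, only finitely many pairs are left out.
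\end{proof}

\begin{lemma}\label{innertypical}
Let $D$ be as above, let $W\geq1$ and put $\lambda=(X^2\theta)^d$. The inner pairs with $e^u>X/W$ number $O(W^d+\lambda^{1/2})$. Moreover, there is a function $\mathcal J=\mathcal J_{X,\theta,W}$ on $D$ with
\[
\int_D\mathcal J\,d\mu\ll_D\lambda W^{-d}
\]
and the following property. For almost every $z\in D$ and all $\theta\leq\theta_0(z)$, the number of inner pairs with $1<e^u\leq X/W$ is at most $\mathcal J(z)$. The same $\mathcal J$ works if $X$ and $\theta$ are changed by factors of at most two.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{innersum}, since $\sum_{e^i\gg X/W}(Xe^{-i})^d\ll W^d$. Put $|\g|=\exp\dist(z_0,\g z_0)$. For a large constant $C$, let $\mathcal J(z)$ count the pairs $(\g,\g')\notin\mathcal F$ with
\[
|\g||\g'|\leq CX,\qquad|\g'|\leq CX/W,\qquad\angle_z(\g z,\g'z)\geq\pi-C\theta|\g'|.
\]
By Lemma \ref{inner}, every inner pair $(w,p)=(\g z,\g'z)$ in question satisfies these inequalities. By Lemma \ref{generic}(i), the pairs in $\mathcal F$ do not occur once $\theta$ is small. Finally, Lemma \ref{generic}(iii) gives
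\[
\int_D\mathcal J\,d\mu\ll\sum_{|\g'|\leq CX/W}(X/|\g'|)^d(\theta|\g'|)^d\ll\lambda W^{-d}.\qedhere
\]
\end{proof}

\subsection{Joint equidistribution}
Choose smooth maps $b_\g:D\to G$ with $b_\g(z)(0,e^{-u})=L_{\g z}(u)$, the base point being $z$. The next proof obtains unipotent invariance by the method of Shah \cite{Sh2}; see \cite{Ya,Shin} for related results on curves in products.

\begin{lemma}\label{joint}
Let $z\in D$ have an absolutely continuous law, and let $\g_1,\dots,\g_r\neq1$ be distinct. As $\epsilon\to0$, the points $\G b_{\g_j}(z)a_\epsilon$ become Haar distributed, and independent of each other and of $z$.
\end{lemma}

\begin{proof}
We may take the law of $z$ to be Lebesgue measure. Locally $b_\g(z)=gn_{x(z)}q(z)$, where $q(z)$ fixes $0$. The map $x$ is a submersion, since $b_\g(z)0=\eta_\g(z)$. As $a_\epsilon^{-1}q(z)a_\epsilon$ converges locally uniformly, the case $r=1$ follows from (D1) and Fubini's theorem.

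For general $r$ the joint laws are therefore tight. Disintegrate a weak limit over $z$ into measures $\nu_z$ on $(\G\backslash G)^r$; these have Haar marginals. For $v\in\R^n$ we have, locally uniformly in $z$,
\[
a_\epsilon^{-1}\,b_{\g_j}(z)^{-1}b_{\g_j}(z+\epsilon v)\,a_\epsilon\longrightarrow n_{T_j(z)v}.
\]
Here $T_j(z):\R^n\to\R^d$ is linear and onto, with the same kernel as the differential of $\eta_{\g_j}$. The substitution $z\mapsto z+\epsilon v$ shows that, for almost every $z$, the measure $\nu_z$ is invariant under the unipotent group $\{(n_{T_j(z)v})_j:v\in\R^n\}$.

By Moore's theorem, Haar measure on $\G\backslash G$ is ergodic under every non-trivial one-parameter unipotent group. Hence almost every ergodic component $\nu$ of $\nu_z$ has Haar marginals. For $i\neq j$, Lemma \ref{generic}(ii) gives $v$ with $T_iv=0\neq T_jv$. The conditional laws of the $j$th coordinate given the $i$th are then invariant under $n_{\R T_jv}$. They average to Haar measure, so by ergodicity they equal it. Thus any two coordinates are independent under $\nu$.

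By (D3), $\nu$ is homogeneous, and the Lie algebra $\mathfrak l\subset\mathfrak g^r$ of its group projects onto every pair of factors. A standard argument, often called Ribet's lemma, now gives $\mathfrak l=\mathfrak g^r$. For $j=2,\dots,r$, choose an element of $\mathfrak l$ with arbitrary first component and zero $j$th component. Their iterated bracket lies in the first factor, and such brackets span it because $[\mathfrak g,\mathfrak g]=\mathfrak g$. The other factors are treated alike. So $\nu$ is the product measure.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{Proof of Theorem \ref{main}}
Suppose first that $\theta\leq1$. The quantity $E$ of Lemma \ref{cellsum} satisfies
\[
(X\zeta)^{-1}\leq E\asymp\frac\xi{Q^2}+\frac1{(Q\xi)^2}\ll1.
\]
Lemma \ref{inner} gives $\mathcal I\ll(X\zeta)^dE^{d/2}$. Inserting this and Proposition \ref{outer} into \eqref{split}, and using Lemma \ref{cellsum}, we find
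\[
N_2(Q,\xi)=\frac{2v_d}V\Big(\frac X2\Big)^d\mathcal H(\zeta)+O\big((X\zeta)^dE^\sigma\big).
\]
By Lemma \ref{Hlemma}, $\mathcal H(\zeta)=\mathcal H(k_\G\xi)(1+O(\theta^2))\asymp\zeta^d$. We divide by \eqref{ball}, noting that $E\geq1/X$. This proves the theorem with
\begin{equation}\label{R2}
R_2(\xi)=\frac{2d\,v_d}{\omega_n}\sum_{w\in\Lambda^*}h_{k_\G\xi}(l_w).
\end{equation}
This is the function of \cite{RS}, since both are the limit of $R_{2,Q}(\xi)$ for fixed $\xi$. If $\theta>1$, then $\xi\asymp Q^2$ and $R_{2,Q}(\xi)\leq N(Q)\ll R_2(\xi)$, so the claim is trivial.\qed

\medskip
From \eqref{R2}, \eqref{hsmall} and \eqref{smallzeta} we also record that
\begin{equation}\label{prediction}
N(Q)R_2(\xi)\sim\sum_{w\in\Lambda^*}\Big(\frac{X\xi}{e^{2l_w}-1}\Big)^d\qquad(Q\to\infty,\ \xi\to0).
\end{equation}

\subsection{Proof of Theorem \ref{critical}}
If $\G$ and $\G'=\iota\G\iota$ are not commensurable, then $\varpi=0$ by Lemma \ref{symmetric}. Otherwise $\Lambda\cap\iota\Lambda$ is a non-empty finite union of orbits of the lattice $\G\cap\G'$. In that case $\varpi$ exists and is positive, by the lattice point theorem \cite{LP}.

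We begin with the inner pairs. Let $C$ be large. By \eqref{innersum}, the pairs with $\min(u,l_w)\leq\log Q-C$ number $O(Ce^{-dC}Q^d+Q^{d/2})$. By Lemma \ref{inner}, the others have $u$ and $l_w$ within $C$ of $\log Q$, and $S\ll_C\theta X\to0$. Since $\iota w=L_w(l_w)$, Lemma \ref{symmetric} shows that all but $o(Q^d)$ of them have $p=\iota w$. Conversely, let $w\in\Lambda^*\cap\iota\Lambda$. Then $(w,\iota w)$ is an inner pair exactly when $2\cosh2l_w\leq X$, that is, when $2\cosh l_w\leq\sqrt{X+2}$. Letting $C\to\infty$, we get
\[
\frac{2\,\mathcal I}{Q^d}\longrightarrow\frac{\omega_n\,\varpi}{2^{d-1}d\,V}.
\]

For the outer pairs, Corollary \ref{outersmall} gives $\mathcal O_w/Q^d\ll(Q\xi e^{-2l_w})^d$. This is summable over $w$, and it settles the case $c=0$. For $c>0$ it suffices, by dominated convergence, to show that $2\mathcal O_w/Q^d\to\Phi_w(c)$ for each $w$.

Suppose that $w$ is not cuspidal. Then $L_w(u)\in\mathcal K$ for arbitrarily large $u$, and so $Y(L_w(u))=o(e^u)$. Thus $Y_w=o(1/\xi)=o(X\xi)$, and Corollary \ref{outersmall} gives the limit.

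Suppose that $w$ is cuspidal. Take $L_w(u)=(0,e^u)$, so that $\infty$ is a cusp. Then $\Lambda$ lies on horizontal planes at heights $y_1>y_2>\dots$ tending to $0$. On the $j$th plane it is periodic, with some Euclidean density $m_j$. An outer pair $(w,p)$ with $p=(x,y)$ has $e^u\gg1/\zeta\gg Q$ and $y\leq y_1$. Hence $e^u\sim|x|$, $S=|x|/y\to\infty$, and
\[
A\sim\frac{Q^2e^{-l}}{|x|},\qquad B\sim\frac{Q^3(1-e^{-2l})}{k_\G c\,|x|^2}.
\]
Up to factors $1+o(1)$, the outer pairs are thus described by
\[
\Big(\frac{(1-e^{-2l})y}{k_\G c}\Big)^{1/3}<\frac{|x|}Q\leq(e^{-l}y)^{1/2}.
\]
Only finitely many planes can contribute. Therefore $2\mathcal O_w/Q^d$ tends to
\begin{equation}\label{Phi}
\Phi_w(c):=2v_d\sum_jm_j\bigg((e^{-l_w}y_j)^{d/2}-\Big(\frac{(1-e^{-2l_w})y_j}{k_\G c}\Big)^{d/3}\bigg)_+.
\end{equation}
This vanishes for small $c$, and we put $\Phi_w(0)=0$. We have proved \eqref{critlimit}.

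By \eqref{prediction}, the relation $R_{2,Q}(c/Q)\sim R_2(c/Q)$ says that the limit in \eqref{critlimit} equals $c^d\sum_w(e^{2l_w}-1)^{-d}$. This holds if $\varpi=0$ and no $w$ is cuspidal. Conversely, suppose that it holds for all $c>0$. Letting $c\to0$ gives $\varpi=0$. Now divide by $c^d$ and let $c\to0$ again, using $\Phi_w(c)\ll(ce^{-2l_w})^d$. The cuspidal terms disappear from one side only, so there are none.\qed

\subsection{Proof of Theorem \ref{typical}}
By Theorem \ref{main} we may assume that $\xi\to0$. Countably many balls $D$ as in Lemma \ref{generic} cover almost all of $\HH$. It therefore suffices to take the base point $z$ uniformly distributed in one of them.

Fix $\g\neq1$ and put $w=\g z$. In case (i), $Y_w$ is bounded in probability by Lemma \ref{joint} with $r=1$. In case (ii), (D4) gives $Y_w\leq(\log Q)^{1/d+o(1)}$ for almost every $z$, because $\eta_\g$ is a submersion. So $Y_w/(X\xi)\to0$, in probability or almost everywhere respectively. Corollary \ref{outersmall} and \eqref{prediction} now give
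\[
2\sum_{w\in\Lambda^*}\mathcal O_w\sim N(Q)R_2(\xi)\asymp\lambda:=(X^2\theta)^d
\]
in the same sense.

It remains to show that $\mathcal I=o(\lambda)$. Fix a small $\eta>0$ and apply Lemma \ref{innertypical} with $W^d=\lambda^{1-\eta}$. Then $\mathcal I\ll\lambda^{1-\eta}+\mathcal J$, and by Markov's inequality
\[
\mu\{z\in D:\mathcal J(z)>\lambda^{1-\eta}\}\ll\lambda^{2\eta-1}.
\]
This proves (i). For (ii) it is enough to control $\mathcal J$ when $X=2^j$ and $\theta$ is a power of two with $X^2\theta\gg j^\beta$. The exceptional sets then have total measure $\ll\sum_jj^{-d\beta(1-2\eta)}$, which is finite for small $\eta$. The Borel--Cantelli lemma completes the proof.\qed

\subsection{Proof of Theorem \ref{smallest}}
Again we may assume that the base point $z$ lies in a ball $D$. Now $X\zeta\to k_\G c$, and $\lambda$ is constant. Let $W$ be large, and let $N^W$ be the number of pairs $(w,p)$ with $p\in\Lambda\cap\Omega_w$ and $e^u>X/W$. The outer pairs in \eqref{split} have $e^u\gg1/\zeta\gg X$. So for large $Q$ they have weight one and are all counted by $N^W$. By Lemma \ref{innertypical}, it follows that $\frac12N_2(Q,c/Q^2)=N^W$ outside a set of measure $O(W^{-d})+o(1)$.

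The pairs counted by $N^W$ have $e^{l}\leq W$, so only finitely many $w=\g z$ occur. For each of them write $p=b_\g(z)a_{e^l/X}(x,y)$. Then $e^{-u}=(e^l/X)\sqrt{|x|^2+y^2}$ and $S=|x|/y$. The conditions $e^u>X/W$ and $\sqrt{1+S^2}\leq A$ confine $(x,y)$ to a fixed compact set. On this set, uniformly,
\[
A\to\sqrt{|x|^2+y^2},\qquad B\to\frac{e^{2l}-1}{k_\G c}\,(|x|^2+y^2),\qquad\tau\to1.
\]
By \eqref{Omega}, the counting region therefore converges to
\[
\mathcal C\Big(\frac{k_\G c}{e^{2l}-1}\Big)\cap\{|x|^2+y^2<W^2e^{-2l}\}.
\]
More precisely, the two sets eventually agree outside any given neighbourhood of the boundary of the second, and that boundary has measure zero. Apply Lemma \ref{joint} with $\epsilon=1/X$; the factor $a_{e^l}$ preserves Haar measure. It shows that $N^W$ converges in distribution to the sum in the theorem, formed with these truncated sets.

Since $\mu(\mathcal C(b))=v_db^d/(2d)$, the untruncated sum has conditional mean $\frac12\sum_wc^d(e^{2l_w}-1)^{-d}<\infty$ given $z$. Letting $W\to\infty$ proves the first assertion.

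Finally, $Q^4\theta_{\min}(Q)\geq2k_\G c$ holds exactly when $N_2(Q,c/Q^2)=0$. So the probability of this event converges for every $c$. The limit tends to $1$ as $c\to0$, by the formula for the mean. It tends to $0$ as $c\to\infty$, since otherwise a sufficiently slowly growing $c=c(Q)$ would contradict Theorem \ref{typical}(i).\qed

\appendix
\section{Proof of Lemma \ref{tempered}}

Let $\varphi_t$ be the spherical function with eigenvalue $d^2/4+t^2$, and let $\nu_\psi$ be the spectral measure of $\psi$. Then $\langle\pi(n_x)\psi,\psi\rangle=\int\varphi_t(n_x)\,d\nu_\psi(t)$. In the non-compact model of the principal series, $n_x$ acts on $L^2(\R^d)$ by translation, and the spherical vector is $(1+|x|^2)^{-d/2-it}$. Its Fourier transform is a multiple of $|b|^{it}K_{it}(|b|)$. Hence $\varphi_t(n_x)$ is the Fourier transform of the probability density $p_t(b)$ proportional to $K_{it}(|b|)^2$, and
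\begin{equation}\label{plancherel}
\big\|(1-\eta^{-2}\Delta_{\mathfrak n})^{-d}\psi\big\|^2=\int\!\!\int_{\R^d}\Big(1+\frac{|b|^2}{\eta^2}\Big)^{-2d}p_t(b)\,db\,d\nu_\psi(t).
\end{equation}
By \cite[6.576.4]{GR} and Stirling's formula, the normalizing integral satisfies
\[
\int_0^\infty K_{it}(r)^2r^{d-1}\,dr\asymp(1+t)^{d-1}e^{-\pi t}.
\]

Let $t\geq1$. The function $f(s)=K_{it}(e^s)$ solves $f''=(e^{2s}-t^2)f$. So the energy $f'^2+(t^2-e^{2s})f^2$ has derivative $-2e^{2s}f^2\leq0$. By the expansion of $K_{it}$ at zero, the energy tends to $\pi t/\sinh\pi t$ as $s\to-\infty$. It follows that $K_{it}(r)^2\ll t^{-1}e^{-\pi t}$ for $r\leq t/2$, that is, $p_t(b)\ll t^{-d}$ for $|b|\leq t/2$. For $|b|>t/2$ the weight in \eqref{plancherel} is at most $(2\eta/t)^{4d}$. The inner integral is therefore $O((\eta/t)^d)$.

For $0\leq t<1$ we use $|K_{it}|\leq K_0$, which gives $p_t(b)\ll\log^2(2+1/|b|)$. The inner integral is then $O(\eta^d\log^2(2/\eta))$.\qed

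\begin{thebibliography}{99}

\bibitem{BPPZ} F. P. Boca, V. Pa\c{s}ol, A. A. Popa and A. Zaharescu, \emph{Pair correlation of angles between reciprocal geodesics on the modular surface}, Algebra Number Theory 8 (2014), 999--1035.

\bibitem{BPZ} F. P. Boca, A. A. Popa and A. Zaharescu, \emph{Pair correlation of hyperbolic lattice angles}, Int. J. Number Theory 10 (2014), 1955--1989.

\bibitem{Bu} M. Burger, \emph{Horocycle flow on geometrically finite surfaces}, Duke Math. J. 61 (1990), 779--803.

\bibitem{CD} D. Chatzakos and P. Dimakis, \emph{Square root cancellation in the hyperbolic lattice counting problem over cocompact groups}, arXiv:2609.33829.

\bibitem{EM} A. Eskin and C. McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. 71 (1993), 181--209.

\bibitem{GO} A. Gorodnik and H. Oh, \emph{Orbits of discrete subgroups on a symmetric space and the Furstenberg boundary}, Duke Math. J. 139 (2007), 483--525.

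\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of integrals, series, and products}, 7th ed., Academic Press, 2007.

\bibitem{KK} D. Kelmer and A. Kontorovich, \emph{On the pair correlation density for hyperbolic angles}, Duke Math. J. 164 (2015), 473--509.

\bibitem{LP} P. D. Lax and R. S. Phillips, \emph{The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces}, J. Funct. Anal. 46 (1982), 280--350.

\bibitem{Le} B. M. Levitan, \emph{Asymptotic formulae for the number of lattice points in Euclidean and Lobachevskii spaces}, Russian Math. Surveys 42 (1987), no. 3, 13--42.

\bibitem{Lu} C. Lutsko, \emph{Directions in orbits of geometrically finite hyperbolic subgroups}, Math. Proc. Cambridge Philos. Soc. 171 (2021), 277--316.

\bibitem{MV} J. Marklof and I. Vinogradov, \emph{Directions in hyperbolic lattices}, J. Reine Angew. Math. 740 (2018), 161--186.

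\bibitem{Ni} P. Nicholls, \emph{A lattice point problem in hyperbolic space}, Michigan Math. J. 30 (1983), 273--287.

\bibitem{Ra} M. Ratner, \emph{On Raghunathan's measure conjecture}, Ann. of Math. 134 (1991), 545--607.

\bibitem{RS} M. S. Risager and A. S\"odergren, \emph{Angles in hyperbolic lattices: The pair correlation density}, Trans. Amer. Math. Soc. 369 (2017), 2807--2841.

\bibitem{Sh1} N. A. Shah, \emph{Limit distributions of expanding translates of certain orbits on homogeneous spaces}, Proc. Indian Acad. Sci. Math. Sci. 106 (1996), 105--125.

\bibitem{Sh2} N. A. Shah, \emph{Limiting distributions of curves under geodesic flow on hyperbolic manifolds}, Duke Math. J. 148 (2009), 251--279.

\bibitem{Shin} Y. Shin, \emph{Equidistribution of expanding translates of smooth curves in homogeneous spaces under the action of a product of $\mathrm{SO}(n,1)$'s}, arXiv:2511.04799.

\bibitem{So} A. S\"odergren, \emph{On the uniform equidistribution of closed horospheres in hyperbolic manifolds}, Proc. Lond. Math. Soc. 105 (2012), 225--280.

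\bibitem{St} A. Str\"ombergsson, \emph{On the deviation of ergodic averages for horocycle flows}, J. Mod. Dyn. 7 (2013), 291--328.

\bibitem{Su} D. Sullivan, \emph{Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics}, Acta Math. 149 (1982), 215--237.

\bibitem{Vo} M. Voskou, \emph{Square-root cancellation in three hyperbolic counting problems via maximal estimates}, arXiv:2611.26738.

\bibitem{Ya} L. Yang, \emph{Equidistribution of expanding translates of curves in homogeneous spaces with the action of $(\mathrm{SO}(n,1))^k$}, arXiv:1706.01051.

\end{thebibliography}

\end{document}
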